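\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}

\title{Model geometries and commensurated subgroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
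Margolis characterised the finitely generated groups having a model geometry that is not dominated by a locally finite graph. We give a short proof of his theorem. The model geometry is written down as a coset space, and commensurated abelian subgroups are found by a commutator estimate. Uniformly commensurated lattices are treated using Mostow rigidity and the convexity of length functions on Teichm\"uller space. The proof uses no quasi-isometric rigidity, no theorems on lattice-hereditary subgroups, and no completions or cocycles.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{model geometry} of a finitely generated group $\Gamma$ is a proper metric space, quasi-isometric to a geodesic space, with a proper cocompact isometric action of $\Gamma$. Cayley graphs are always available. Some groups also have model geometries with continuous symmetry, as $\bbZ^2$ has the Euclidean plane. Margolis \cite{Mar} determined exactly which groups do, and the purpose of this article is to give a simpler proof of his result.

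We use his terminology. A homomorphism of locally compact groups is \emph{copci} if it is continuous, proper and has cocompact image. A space $X$ is \emph{dominated by} $Y$ if some homomorphism $\Isom(X)\to\Isom(Y)$ is copci. By a \emph{locally finite graph} we always mean a connected one, with edges of length one and at least one vertex of valence other than two.

A subgroup $\Lambda\leq\Gamma$ is \emph{commensurated} if $\Lambda\cap g^{-1}\Lambda g$ has finite index in $\Lambda$ for every $g\in\Gamma$. Two groups are \emph{virtually isomorphic} if they become isomorphic on passing to finite index subgroups and then to quotients by finite normal subgroups.

\begin{defn*}
Let $\Lambda\leq\Gamma$ be finitely generated and commensurated. It is \emph{uniformly commensurated} if there are constants $K,A$ such that, for every $g\in\Gamma$, the map $\lambda\mapsto g\lambda g^{-1}$ on $\Lambda\cap g^{-1}\Lambda g$ is at finite distance from a $(K,A)$-quasi-isometry of $\Lambda$.
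\end{defn*}

\begin{thmAlph}[Margolis]\label{thm:main}
For a finitely generated group $\Gamma$, the following conditions are equivalent.
\begin{enumerate}
\item Some model geometry of $\Gamma$ is not dominated by a locally finite graph.
\item The quotient of $\Gamma$ by some finite normal subgroup is a uniform lattice in a locally compact group with non-compact identity component.
\item There is an infinite commensurated subgroup $\Lambda\leq\Gamma$ which is either
\begin{enumerate}
\item free abelian of finite rank, or
\item uniformly commensurated, and virtually isomorphic to a uniform lattice in a connected centre-free semisimple Lie group without compact factors.
\end{enumerate}
\end{enumerate}
\end{thmAlph}

\subsection*{Connection to work of Margolis}
The only earlier proof we know is that of \cite{Mar}. We keep its notion of an engulfing triple and its routine reductions, all of which are proved below. Its three substantial steps are replaced as follows.

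\emph{Building the space.} In \cite[\S5]{Mar}, a non-abelian cocycle is constructed on $\Gamma$ and extended continuously to a Schlichting completion. The resulting group extension is shown to contain $\Gamma$ as a lattice, and is then converted into a metric space. We go straight to the space: it is a coset space of a semidirect product $E\rtimes\Gamma$, with a weighted word metric.

\emph{Finding the abelian subgroup.} In \cite[\S4]{Mar} this rests on Mostow's theorem that the nilradical is lattice-hereditary \cite{Mos71}, and on Malcev's theory. We use one commutator inequality. We also cover semisimple groups with infinite centre, such as $\widetilde{\SL_2(\bbR)}$, which the dichotomy stated in \cite[\S4]{Mar} omits.

\emph{Using uniformity.} In \cite[\S3]{Mar}, tameness of symmetric spaces \cite{KKL} is used to produce a quasi-action, which is made isometric by a theorem of Kleiner--Leeb \cite{KL}. That theorem draws on quasi-isometric rigidity in higher rank and on the theory of uniformly quasiconformal and quasisymmetric groups. We use only Mostow rigidity and Weil--Petersson convexity. Some input of this kind is to be expected, since for finite extensions of surface groups this step is Nielsen realisation.

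\subsection*{Outline of article and discussion of proofs}
We prove $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$. Section~\ref{sec:prelim} contains standard material, which gives the first implication.

Section~\ref{sec:engulf} shows that a subgroup as in (3) is virtually engulfed by a connected Lie group. The key point is that a surface factor has a preferred hyperbolic structure, which does not change in finite covers. It is found by minimising a convex function, following the solutions of the Nielsen problem by Kerckhoff \cite{Ker} and Wolpert \cite{Wolp}. The function is modelled on Thurston's supremum of length ratios \cite{Thu}, and the action of commensurations on the Teichm\"uller spaces of all finite covers goes back to Biswas--Nag--Sullivan \cite{BNS}.

Section~\ref{sec:structure} proves $(2)\Rightarrow(3)$. The reduction to Lie groups follows \cite{BFS,Mar}. The commutator argument is a version of the classical one of Bieberbach, Zassenhaus and Auslander; compare \cite[Chapter VIII]{Rag}.

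Section~\ref{sec:build} builds the model geometry and completes the proof. The construction combines Cayley--Abels graphs with the fibred models of Baumslag--Solitar groups used by Farb--Mosher \cite{FM}.

\section{Locally compact groups and metric spaces}\label{sec:prelim}

A homomorphism from a discrete group to a locally compact group is a \emph{virtual uniform lattice embedding} if its kernel is finite and its image is discrete and cocompact. We write $G^\circ$ for the identity component of $G$, and $Z(G)$ for its centre.

We use the following basic facts freely; see \cite{CH,Rag}. The isometry group of a proper metric space is locally compact and acts properly. A continuous, proper, cocompact isometric action on such a space gives a copci homomorphism to its isometry group. A uniform lattice meets every open subgroup in a uniform lattice. In a connected Lie group, uniform lattices and discrete central subgroups are finitely generated.

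\begin{thm}[Gleason--Yamabe, Iwasawa; see {\cite[\S4.6]{MZ}} and \cite{Iwa}]\label{thm:gy}
Let $G$ be a locally compact group. There are an open subgroup $O\leq G$ and a compact normal subgroup $K$ of $O$ such that $O/K$ is a connected Lie group. Moreover, $G^\circ$ has a largest compact normal subgroup.
\end{thm}

\begin{lem}\label{lem:dom}
A model geometry $X$ of a finitely generated group is dominated by a locally finite graph if and only if $\Isom(X)^\circ$ is compact.
\end{lem}
\begin{proof}
Let $G=\Isom(X)$. If $Y$ is a locally finite graph, then $\Isom(Y)$ permutes the vertices of valence other than two. So $\Isom(Y)^\circ$ fixes such a vertex and is compact. Hence, if there is a copci map $G\to\Isom(Y)$, then $G^\circ$ is compact.

Conversely, if $G^\circ$ is compact then $G$ has a compact open subgroup $U$, by van Dantzig's theorem. As $G$ has a finitely generated cocompact subgroup, it is generated by $U$ and a finite symmetric set $T$. Form the graph on $G/U$ with edges $\{gU,gtU\}$ for $g\in G$ and $t\in T$. It is connected, and it has finite valence because $UTU/U$ is finite. Attach a pendant edge at each vertex. The result is a locally finite graph on which $G$ acts continuously, properly and cocompactly.
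\end{proof}

\section{Engulfing groups and uniformly commensurated subgroups}\label{sec:engulf}

The following definition is that of \cite[\S3]{Mar}, restricted to connected Lie groups.

\begin{defn}
Let $\Lambda\leq\Gamma$ be commensurated. An \emph{engulfing triple} $(E,\rho,\Delta)$ for $\Lambda$ consists of a connected Lie group $E$, a virtual uniform lattice embedding $\rho:\Lambda\to E$, and a homomorphism $\Delta:\Gamma\to\Aut(E)$, such that:
\begin{enumerate}
\item[(E1)] $\Delta(\lambda)$ is conjugation by $\rho(\lambda)$ for every $\lambda\in\Lambda$;
\item[(E2)] for each $g\in\Gamma$ we have $\Delta(g)(\rho(\lambda))=\rho(g\lambda g^{-1})$ for all $\lambda$ in some finite index subgroup of $\Lambda\cap g^{-1}\Lambda g$.
\end{enumerate}
\end{defn}

Note that $\Lambda$ is infinite exactly when $E$ is non-compact. The aim of this section is the following.

\begin{prop}\label{prop:engulf}
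If $\Lambda\leq\Gamma$ is as in condition (3) of Theorem~\ref{thm:main}, then some finite index subgroup of $\Lambda$ has an engulfing triple.
\end{prop}

We first recall the classical facts about lattices that we need. Parts (1) and (2) are in \cite[Chapter V]{Rag}, together with Selberg's lemma. For (3), see \cite{Mos73} or \cite[\S15.1]{Mor}.

\begin{thm}\label{thm:classical}
Let $S,S'$ be connected centre-free semisimple Lie groups without compact factors, and let $L\leq S$ and $L'\leq S'$ be uniform lattices.
\begin{enumerate}
\item (Borel) $L$ is Zariski dense in $S$, viewed as a linear group by the adjoint representation. In particular, an automorphism of $S$ fixing $L$ pointwise is trivial.
\item There are a splitting $S=S_1\times\dots\times S_r$ and torsion-free irreducible uniform lattices $L_i\leq S_i$ such that $L_1\times\dots\times L_r$ has finite index in $L$. Each $L_i$ meets every proper connected normal subgroup of $S_i$ trivially.
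\item (Mostow) If $L$ is irreducible and $S\not\cong\PSL_2(\bbR)$, then every isomorphism $L\to L'$ extends to an isomorphism of Lie groups $S\to S'$.
\end{enumerate}
\end{thm}

A \emph{commensuration} of a group is an isomorphism between two of its finite index subgroups.

\begin{lem}\label{lem:permute}
Let $\phi$ be a commensuration of $L_1\times\dots\times L_r$, with the $L_i$ as in Theorem~\ref{thm:classical}(2). There is a permutation $\sigma$ such that $\phi$ carries a finite index subgroup of each $L_i$ onto a finite index subgroup of $L_{\sigma(i)}$.
\end{lem}
\begin{proof}
Suppose $M\leq L_j$ is non-trivial and normalised by a finite index subgroup of $L_j$. By Borel density its centraliser in $S_j$ is normal, so is a product of simple factors. Then $M$ lies in the product of the remaining factors, and irreducibility forces the centraliser to be trivial.

Now restrict $\phi$ to a finite index subgroup $\prod L_i'$ with $L_i'\leq L_i$. The $r$ groups $\phi(L_i')$ are non-trivial, commute with each other, and are normalised by their product, which has finite index. By the first paragraph, at most one of them projects non-trivially to any given $L_j$. So each lies in a single factor, and these factors are distinct. The indices are finite because the product has finite index.
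\end{proof}

We turn to the factors not covered by Mostow rigidity. Let $\Sigma$ be the fundamental group of a closed orientable surface of genus at least two. Its Teichm\"uller space $\cT(\Sigma)$ consists of the embeddings $\eta:\Sigma\to\PSL_2(\bbR)$ as a uniform lattice, up to $\Aut(\PSL_2(\bbR))=\PGL_2(\bbR)$. Let $\ell_\eta(x)$ be the translation length of $\eta(x)$ on $\bbH^2$.

\begin{thm}[Wolpert, Wolf]\label{thm:convex}
Any two distinct points of $\cT(\Sigma)$ are joined by a Weil--Petersson geodesic $(\eta_t)_{t\in[0,1]}$, and there is $c>0$ such that
\[
\frac{d^2}{dt^2}\,\ell_{\eta_t}(x)\geq c\,\ell_{\eta_t}(x)\qquad\text{for all $t\in[0,1]$ and $x\in\Sigma$.}
\]
\end{thm}

The existence of the geodesic is proved in \cite{Wolp}. For the inequality, let $\mu_t\neq0$ be the harmonic Beltrami differential tangent to the geodesic, and let $u_t$ solve $(2-\nabla^2)u_t=2|\mu_t|^2$ on the hyperbolic surface $\eta_t$. By \cite[Theorem 1.1]{Wolf}, the second derivative of the length of any closed geodesic, simple or not, is the integral of $u_t$ along it plus a non-negative term. The function $u_t$ is positive by the maximum principle and depends continuously on $t$. We take $c$ to be its minimum over the surface and over $t\in[0,1]$.

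Call $m:\Sigma\setminus\{1\}\to(0,\infty)$ a \emph{weight} if it is conjugation invariant, satisfies $m(x^n)=nm(x)$ for $n\geq1$, and is bounded below by a positive multiple of some $\ell_\eta$. A weight restricts to a weight on each finite index subgroup. Put
\[
F_m(\eta)=\sup_{x\neq1}\frac{\ell_\eta(x)}{m(x)}\in(0,\infty].
\]

\begin{lem}\label{lem:canonical}
For every weight $m$, the function $F_m$ has a unique minimiser $\eta_m\in\cT(\Sigma)$. If $\Sigma'\leq\Sigma$ has finite index, then $\eta_m|_{\Sigma'}=\eta_{m|\Sigma'}$ in $\cT(\Sigma')$.
\end{lem}
\begin{proof}
The function $F_m$ is lower semicontinuous and finite somewhere. Its sublevel sets are compact, because the total length of a finite filling family of curves is a proper function on $\cT(\Sigma)$ \cite[\S3]{Ker}. So it attains a minimum $a>0$.

Suppose $\eta_0\neq\eta_1$ are both minimisers, and join them as in Theorem~\ref{thm:convex}. For each $x\neq1$, the function $h(t)=\ell_{\eta_t}(x)/m(x)$ satisfies $h''\geq ch$ and $h(0),h(1)\leq a$. Comparison with the solution of $k''=ck$, $k(0)=k(1)=a$, gives $h(1/2)\leq a/\cosh(\sqrt c/2)$. Hence $F_m(\eta_{1/2})<a$, a contradiction.

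Every element of $\Sigma$ has a positive power in $\Sigma'$, so $F_{m|\Sigma'}(\eta|_{\Sigma'})=F_m(\eta)$ for all $\eta\in\cT(\Sigma)$. It therefore suffices to show that the minimum on $\cT(\Sigma')$ is at least $a$. For this we may shrink $\Sigma'$ and assume it is normal.

Let $\eta'$ be the minimiser on $\cT(\Sigma')$. Conjugation by $s\in\Sigma$ preserves $m|_{\Sigma'}$, so by uniqueness it fixes the class of $\eta'$. Thus there is $\eta(s)\in\PGL_2(\bbR)$ with
\[
\eta'(sxs^{-1})=\eta(s)\eta'(x)\eta(s)^{-1}\qquad(x\in\Sigma').
\]
This element is unique, as $\eta'(\Sigma')$ has trivial centraliser. So $\eta$ is a homomorphism extending $\eta'$. The resulting action of $\Sigma$ on $\bbH^2$ is proper and cocompact, hence free. It preserves orientation, since the quotient surface has fundamental group $\Sigma$. Therefore $\eta\in\cT(\Sigma)$, and $F_{m|\Sigma'}(\eta')=F_m(\eta)\geq a$.
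\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:engulf}]
If $\Lambda$ is free abelian, take $E=\Lambda\otimes\bbR$, and let $\Delta(g)$ be the linear extension of conjugation by $g$.

In case (3b), after passing to a finite index subgroup of $\Lambda$, there is a surjection
\[
\rho:\Lambda\to L=L_1\times\dots\times L_r\leq S
\]
with finite kernel, where the $L_i$ are as in Theorem~\ref{thm:classical}(2). The kernel is the set of torsion elements of $\Lambda$. So conjugation by $g\in\Gamma$ descends to a commensuration $\phi_g$ of $L$. The maps $\phi_g\phi_h$ and $\phi_{gh}$ agree on a finite index subgroup, and for $\lambda\in\Lambda$ the map $\phi_\lambda$ is conjugation by $\rho(\lambda)$.

Give $L$ the word length $|\cdot|$ coming from a union of finite generating sets of the $L_i$, and let $\tau(x)=\lim_n|x^n|/n$. Since $\rho$ is a quasi-isometry and $\Lambda$ is uniformly commensurated, there are $K,A$ such that each $\phi_g$ is at finite distance from a $(K,A)$-quasi-isometry of $L$. For fixed $g$ and $x$ in the domain of $\phi_g$, this gives $|\phi_g(x)^n|\leq K|x^n|+O(1)$, and so $\tau(\phi_g(x))\leq K\tau(x)$. Define
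\[
m(x)=\sup_{g\in\Gamma}\frac{\tau(\phi_g(x^n))}{n}\qquad(x\in L),
\]
where for each $g$ we take any $n\geq1$ with $x^n$ in the domain of $\phi_g$; the choice does not matter. Then $\tau\leq m\leq K\tau$ and $m(x^n)=nm(x)$ for $n\geq 1$. Moreover, every $\phi_g$ preserves $m$.

If $S_i\cong\PSL_2(\bbR)$, then hyperbolic translation length on $L_i$ is at most a constant multiple of $\tau$. So $m$ restricts to a weight on $L_i$. For each such $i$, we replace the embedding $L_i\to S_i$ by the minimiser given by Lemma~\ref{lem:canonical}.

Fix $g\in\Gamma$. By Lemma~\ref{lem:permute}, $\phi_g$ restricts to isomorphisms $L_i'\to L''_{\sigma(i)}$ between finite index subgroups of the factors. We claim that each extends to an isomorphism $S_i\to S_{\sigma(i)}$. If one of these two groups is not isomorphic to $\PSL_2(\bbR)$, this is Mostow rigidity. Otherwise, by Lemma~\ref{lem:canonical}, the embeddings of $L_i'$ and $L''_{\sigma(i)}$ are the unique minimisers for the restrictions of $m$. As $\phi_g$ preserves $m$, it carries one to the other up to $\PGL_2(\bbR)$, which proves the claim.

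Taking the product gives $\Delta(g)\in\Aut(S)$ agreeing with $\phi_g$ on a finite index subgroup of $L$. By Borel density there is only one such automorphism. Hence $\Delta$ is a homomorphism, and $(S,\rho,\Delta)$ satisfies (E1) and (E2).
\end{proof}

\begin{rem}
Uniformity was used only to ensure that $m(x)<\infty$ for each $x$. In (3b) it can therefore be replaced by this pointwise bound on stable lengths.
\end{rem}

\section{The structure of lattices in locally compact groups}\label{sec:structure}

In this section we prove that (2) implies (3). The first step passes to a Lie group.

\begin{lem}\label{lem:reduce}
Let $\psi:\Gamma\to G$ be a virtual uniform lattice embedding with $G^\circ$ non-compact. Then $\Gamma$ has an infinite commensurated subgroup $\Lambda$ with an engulfing triple $(E,\rho,\Delta)$ in which $E$ has no non-trivial compact normal subgroup.
\end{lem}
\begin{proof}
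The largest compact normal subgroup of $G^\circ$ is normal in $G$. Dividing by it, we may assume that $E=G^\circ$ has no non-trivial compact normal subgroup; it remains non-compact.

Take $O$ and $K$ from Theorem~\ref{thm:gy}. Then $E\leq O$ and $E\cap K=1$. The group $O/EK$ is a quotient of both the connected group $O/K$ and the totally disconnected locally compact group $O/E$, so it is trivial. Thus $O=E\times K$, and $E\cong O/K$ is a Lie group. As $O/E$ is compact and open in $G/E$, the subgroup $O$ is commensurated in $G$.

Let $\Lambda=\psi^{-1}(O)$, which is commensurated in $\Gamma$. Let $\rho$ be $\psi|_\Lambda$ followed by the projection $O\to E$. This is a virtual uniform lattice embedding because $O$ is open and $K$ is compact. Let $\Delta(g)$ be conjugation by $\psi(g)$ on $E$. Condition (E1) holds since $K$ centralises $E$.

The centre of $E$ has no non-trivial compact subgroup. So $K$ consists exactly of those elements of $O$ that centralise $E$ and lie in a compact subgroup. Suppose $e\in E$, $k\in K$ and $\gamma\in G$ satisfy $\gamma ek\gamma^{-1}\in O$. Then $\gamma k\gamma^{-1}$ lies in $O$, and hence in $K$ by this description. So $\gamma ek\gamma^{-1}$ projects to $\gamma e\gamma^{-1}$, which gives (E2).
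\end{proof}

The next lemma is our source of abelian subgroups.

\begin{lem}\label{lem:centre}
Let $N$ be a uniform lattice in a connected Lie group $B$. Suppose $V\cong\bbR^n$, with $n\geq1$, is a closed normal subgroup of $B$ and $NV$ is dense in $B$. Then $N\cap Z(B)$ is infinite.
\end{lem}
\begin{proof}
Let $|u|$ be the distance from $1$ to $u\in B$ in a left-invariant Riemannian metric, and let $U_\varepsilon=\{u:|u|<\varepsilon\}$. Write $V$ additively, with a Euclidean norm $\|\cdot\|$, and let $u\cdot v$ denote the conjugation action. For $t>0$ and $x\in B$ put
\[
\nu_t(x)=\min\bigl\{|u|+\|v\|/t\ :\ x=vu,\ v\in V,\ u\in B\bigr\}.
\]
This function has compact sublevel sets and vanishes only at $1$.

Let $x=vu$ and $y=v'u'$ with $|u|,|u'|\leq1$, and set $w=[u,u']=uu'u^{-1}u'^{-1}$. Since $V$ is abelian,
\[
[x,y]=v''w,\qquad\text{where}\quad v''=(v-wu'\cdot v)+(u\cdot v'-w\cdot v').
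\]
The element $w$ depends smoothly on $(u,u')$ and is trivial if either $u$ or $u'$ is. Hence there is a constant $C\geq1$ with
\[
|w|\leq C|u||u'|,\qquad \|v''\|\leq C\bigl(|u'|\|v\|+|u|\|v'\|\bigr).
\]
It follows that, for every $t>0$,
\begin{equation}\label{eq:comm}
\nu_t([x,y])\leq C\,\nu_t(x)\,\nu_t(y)\qquad\text{whenever }\nu_t(x),\nu_t(y)\leq1.
\end{equation}

Fix $0<\varepsilon<1/C$. The image of $N$ is dense in the connected group $B/V$, so it is generated by its intersection with the image of $U_\varepsilon$. Thus $N$ is generated by $N\cap VU_\varepsilon$. This set is the increasing union of the finite sets
\[
\Omega_t=\{x\in N:\nu_t(x)<\varepsilon\}.
\]
As $N$ is finitely generated, some $\Omega_t$ generates $N$. As $B$ is non-compact, $N\neq1$. Choose $z\in\Omega_t\setminus\{1\}$ with $\nu_t(z)$ least. For $y\in\Omega_t$, inequality \eqref{eq:comm} gives $\nu_t([z,y])<\nu_t(z)$, so $[z,y]=1$.

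We have shown that $Z(N)\cap VU_\varepsilon$ contains a non-trivial element for every small $\varepsilon$. If $Z(N)$ were finite, one such element would serve for all $\varepsilon$, and so would lie in the closed torsion-free group $V$. This is impossible, so $Z(N)$ is infinite.

Finally, let $z\in Z(N)$. Since $N$ is cocompact, the conjugacy class of $z$ in $B$ is compact. So the linear subspace $\{[v,z]:v\in V\}=\{v-z\cdot v:v\in V\}$ of $V$ is bounded, hence zero. Thus $z$ commutes with the dense subgroup $NV$, and $z\in Z(B)$.
\end{proof}

\begin{prop}\label{prop:structure}
Condition (2) of Theorem~\ref{thm:main} implies condition (3).
\end{prop}
\begin{proof}
Take $\Lambda$ and $(E,\rho,\Delta)$ from Lemma~\ref{lem:reduce}.

Suppose first that $E$ is semisimple and centre-free. It has no compact factors, and conjugation identifies it with an open finite index subgroup of the Lie group $\Aut(E)$. By (E1) and the Milnor--Schwarz lemma, $\Delta|_\Lambda$ is a quasi-isometry from $\Lambda$ to $\Aut(E)$, equipped with the left-invariant word metric of a compact generating set. The distance from $\Delta(g\lambda g^{-1})$ to $\Delta(g)\Delta(\lambda)$ does not depend on $\lambda$. So under this fixed quasi-isometry, conjugation by $g$ is at finite distance from left translation by $\Delta(g)$, which is an isometry. Hence $\Lambda$ is uniformly commensurated and (3b) holds.

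In the remaining cases we may assume that $E$ has a $\Delta(\Gamma)$-invariant closed normal subgroup $V\cong\bbR^n$ with $n\geq1$, for the following reasons.
\begin{itemize}
\item If the radical of $E$ is non-trivial, let $V$ be the last non-trivial term of its closed derived series. This is a connected abelian characteristic subgroup. Its maximal torus is compact and normal in $E$, hence trivial.
\item If $E$ is semisimple with centre $Z\neq1$, then $Z$ is discrete, finitely generated and torsion-free. Put $V=Z\otimes\bbR$ and $E'=(E\times V)/\{(z,-z):z\in Z\}$. In $E'$, the subgroup $E$ is closed and cocompact, and $V$ is closed and central. Each $\Delta(g)$ extends to $E'$, acting linearly on $V$, and (E1) and (E2) still hold. We replace $E$ by $E'$.
\end{itemize}

Let $L=\rho(\Lambda)$, $B=(\overline{LV})^\circ$ and $N=L\cap B$. The group $B$ contains $V$ and is open in the Lie group $\overline{LV}$. So $N$ is a uniform lattice in $B$ and $NV$ is dense in $B$. By Lemma~\ref{lem:centre}, $L\cap Z(B)$ is infinite. It is finitely generated, being discrete and central in $B$.

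Replacing $L$ by a finite index subgroup replaces $\overline{LV}$ by a closed finite index subgroup, and so does not change $B$. By (E2), each $\Delta(g)$ therefore preserves $B$, and hence $Z(B)$. Applying (E2) again, $g$ conjugates a finite index subgroup of $\Lambda_1=\rho^{-1}(Z(B))$ into $\Lambda_1$. Thus $\Lambda_1$ is commensurated in $\Gamma$.

The group $\Lambda_1$ is infinite and finitely generated, with finite commutator subgroup. So its centre has finite index, and it contains a finite index subgroup isomorphic to $\bbZ^k$ with $k\geq1$. This subgroup satisfies (3a).
\end{proof}

\section{Building model geometries}\label{sec:build}

It remains to turn an engulfing triple into a space. The space is a disjoint union of copies of $E$, one for each coset of $\Lambda$.

\begin{thm}\label{thm:build}
Let $\Gamma$ be finitely generated, and let $\Lambda\leq\Gamma$ be an infinite commensurated subgroup with an engulfing triple $(E,\rho,\Delta)$. Then $\Gamma$ has a model geometry $X$ with $\Isom(X)^\circ$ non-compact.
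\end{thm}
\begin{proof}
Let $P=E\rtimes_\Delta\Gamma$, regarded as an abstract group containing $E$ and $\Gamma$. For $\lambda\in\Lambda$ put $\delta(\lambda)=\rho(\lambda)^{-1}\lambda\in P$. By (E1), $\delta(\lambda)$ commutes with $E$, and it follows that $\delta$ is a homomorphism. Let $D=\delta(\Lambda)$, so that $E\Lambda=E\times D$. By (E2), for each $g\in\Gamma$ we have $g\delta(\lambda)g^{-1}=\delta(g\lambda g^{-1})$ on a finite index subgroup of $\Lambda$. Hence $D$ is commensurated in $P$. We set
\[
X=P/D.
\]

\textbf{The metric.} Fix a finite symmetric generating set $T$ of $\Gamma$ and a left-invariant Riemannian distance $d_E$ on $E$. Consider words whose letters come from $D$, $T$ or $E$. A letter from $D$ costs $0$, a letter from $T$ costs $1$, and a letter $e$ from $E$ costs $d_E(1,e)$. Let $d(pD,qD)$ be the infimum of the total costs of words representing $p^{-1}q$. This is a $P$-invariant pseudometric on $X$.

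For $p\in P$, the map $\iota_p:E\to X$ given by $\iota_p(e)=peD$ is injective; call its image a \emph{sheet}. The sheets partition $X$ and are indexed by $P/E\Lambda=\Gamma/\Lambda$. A word of cost less than $1$ has no letter from $T$, and $D$ commutes with $E$. So distinct sheets are at distance at least $1$, and
\[
\min\{1,d(\iota_p(e),\iota_p(e'))\}=\min\{1,d_E(e,e')\}.
\]
Thus $d$ is a metric, the sheets are open and closed, and each $\iota_p$ is a homeomorphism onto its sheet.

\textbf{$X$ is proper.} Since $D$ is commensurated, $DT\subseteq T'D$ for some finite set $T'\subseteq P$ containing $1$. Let $C$ be the closed ball of integer radius $n$ about $1$ in $E$. Moving letters from $D$ to the right shows that a word of cost less than $n$ represents an element of $(CT')^nCD$. As $E$ is normal, $(CT')^nC$ lies in finitely many sets $qC'$ with $q\in P$ and $C'\subseteq E$ compact. So the open $n$-ball about the coset $D$ lies in finitely many compact sets $\iota_q(C')$.

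\textbf{$X$ is quasi-geodesic.} Letters from $E$ can be subdivided along geodesics without changing the cost. So any $x,y\in X$ are joined by a chain with steps of length at most $1$ and total length less than $d(x,y)+1$. Delete points until any two consecutive steps have total length greater than $1$. At most $2d(x,y)+3$ steps remain, each still of length at most $1$. Hence $X$ is quasi-isometric to the graph on $X$ that joins points at distance at most $1$.

\textbf{The action of $\Gamma$.} The group $\Gamma$ permutes the sheets transitively. The stabiliser of $\iota_1(E)$ is $\Lambda$, and
\[
\lambda\,\iota_1(e)=\rho(\lambda)\delta(\lambda)eD=\iota_1(\rho(\lambda)e).
\]
So $\Lambda$ acts properly and cocompactly on this sheet. A compact set meets only finitely many sheets, and therefore $\Gamma$ acts properly and cocompactly on $X$.

\textbf{The action of $E$.} We have $e\,\iota_p(e')=\iota_p\bigl((p^{-1}ep)e'\bigr)$, so $E$ acts continuously by isometries on $X$. Being connected, it maps into $\Isom(X)^\circ$. The orbit $\iota_1(E)$ is closed, and is non-compact because $\Lambda$ is infinite. Hence $\Isom(X)^\circ$ is non-compact.
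\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ is a model geometry as in (1), then $\Gamma\to\Isom(X)$ is a virtual uniform lattice embedding, and $\Isom(X)^\circ$ is non-compact by Lemma~\ref{lem:dom}. This gives (2). Proposition~\ref{prop:structure} shows that (2) implies (3).

If (3) holds, Proposition~\ref{prop:engulf} provides an infinite commensurated subgroup with an engulfing triple. The model geometry of Theorem~\ref{thm:build} is then not dominated by a locally finite graph, by Lemma~\ref{lem:dom}. This gives (1).
\end{proof}

\begin{thebibliography}{Mos73}

\bibitem[BFS20]{BFS} U.~Bader, A.~Furman and R.~Sauer, \emph{Lattice envelopes}, Duke Math. J. \textbf{169} (2020).

\bibitem[BNS96]{BNS} I.~Biswas, S.~Nag and D.~Sullivan, \emph{Determinant bundles, Quillen metrics and Mumford isomorphisms over the universal commensurability Teichm\"uller space}, Acta Math. \textbf{176} (1996).

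\bibitem[CH16]{CH} Y.~Cornulier and P.~de~la~Harpe, \emph{Metric geometry of locally compact groups}, EMS Tracts in Mathematics 25, 2016.

\bibitem[FM98]{FM} B.~Farb and L.~Mosher, \emph{A rigidity theorem for the solvable Baumslag--Solitar groups}, Invent. Math. \textbf{131} (1998).

\bibitem[Iwa49]{Iwa} K.~Iwasawa, \emph{On some types of topological groups}, Ann. of Math. \textbf{50} (1949).

\bibitem[KKL98]{KKL} M.~Kapovich, B.~Kleiner and B.~Leeb, \emph{Quasi-isometries and the de Rham decomposition}, Topology \textbf{37} (1998).

\bibitem[Ker83]{Ker} S.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. \textbf{117} (1983).

\bibitem[KL09]{KL} B.~Kleiner and B.~Leeb, \emph{Induced quasi-actions: a remark}, Proc. Amer. Math. Soc. \textbf{137} (2009).

\bibitem[Mar22]{Mar} A.~Margolis, \emph{Model geometries of finitely generated groups}, arXiv:2207.10509.

\bibitem[MZ55]{MZ} D.~Montgomery and L.~Zippin, \emph{Topological transformation groups}, Interscience, 1955.

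\bibitem[Mor15]{Mor} D.~Witte Morris, \emph{Introduction to arithmetic groups}, Deductive Press, 2015.

\bibitem[Mos71]{Mos71} G.~D.~Mostow, \emph{Arithmetic subgroups of groups with radical}, Ann. of Math. \textbf{93} (1971).

\bibitem[Mos73]{Mos73} G.~D.~Mostow, \emph{Strong rigidity of locally symmetric spaces}, Annals of Mathematics Studies 78, Princeton University Press, 1973.

\bibitem[Rag72]{Rag} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Thu98]{Thu} W.~P.~Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\bibitem[Wol12]{Wolf} M.~Wolf, \emph{The Weil--Petersson Hessian of length on Teichm\"uller space}, J. Differential Geom. \textbf{91} (2012); arXiv:0902.0203.

\bibitem[Wol87]{Wolp} S.~A.~Wolpert, \emph{Geodesic length functions and the Nielsen problem}, J. Differential Geom. \textbf{25} (1987).

\end{thebibliography}
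\end{document}
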